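\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Bch}{\mathrm{Bch}}
\newcommand{\trasp}{/\!/}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\allowdisplaybreaks[1]

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Pure gauge connections and the odd Chern character\\[1mm] in entire cyclic homology}
\vskip 8mm
{\bf Abstract}
\end{center}
{\small Cacciatori and G\"uneysu attach an odd entire cyclic chain $\Ch^-(g)$ to every smooth map $g$ from a compact manifold $M$ to a unitary group. Their main results say that this chain is closed after Chen normalization, that it induces a homomorphism on $\mathsf K^{-1}(M)$, and that its equivariant Chen integral is the odd Bismut--Chern character. We give a short proof of these results. The equivariant connection form from which $\Ch^-(g)$ is built turns out to be pure gauge. This reduces closedness and homotopy invariance to one telescoping sum and Stokes' formula on an interval.}
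\vskip 8mm

Consider the Dirac operator $D$ of a closed spin manifold $M$ of odd dimension, and a smooth map $g:M\to U(l)$. Up to normalization, the spectral flow from $D$ to $g^{-1}Dg$ equals $\int_M\hat A(M)\wedge\ch^-(g)$, where
\begin{align}\label{ch}
\ch^-(g)=\sum_{k=0}^\infty\frac{(-1)^kk!}{(2k+1)!}\Tr\big[(g^{-1}dg)^{2k+1}\big]
\end{align}
is the odd Chern character \cite{getzler}. In the spirit of Atiyah and Bismut \cite{atiyah,bismut}, this formula can be read formally as the localization of an integral over the loop space $LM$ to the constant loops. The integrand contains an extension $\Bch^-(g)$ of $\ch^-(g)$ to $LM$, the odd Bismut--Chern character \cite{wilson}.

Getzler, Jones and Petrack \cite{gjp} model such forms by cyclic chains over the algebra $\Omega_\IT(M\times\IT)$ of rotation invariant forms on $M\times\IT$, where $\IT$ is the circle. The link is the equivariant Chen integral
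$$
\rho:\NN_\epsilon(\Omega_\IT(M\times\IT))\longrightarrow\widehat\Omega(LM),
$$
which is defined on the Chen-normalized entire cyclic complex. Cacciatori and G\"uneysu write down an odd element $\Ch^-(g)$ of this complex. Their main results \cite[Theorems 5.1 and 5.4]{cg} are the following, for $M$ compact and possibly with boundary:
\begin{itemize}
\item[i)] $\Ch^-(g)$ is closed, and its homology class defines a group homomorphism on $\mathsf K^{-1}(M)$;
\item[ii)] $\rho(\Ch^-(g))=\Bch^-(g)$ if $M$ has no boundary;
\item[iii)] $\rho(\Ch^-(g))|_M=\ch^-(g)$.
\end{itemize}
Their proof of i) expands the boundary of $\Ch^-(g)$ term by term, and then repeats the computation for an explicit two-parameter transgression chain.

Our purpose is to prove i)--iii), as Theorems \ref{main} and \ref{main2} below, without either expansion. The canonical $1$-form $\vartheta$ of $\IT$ satisfies $\vartheta^2=0$ and $d_\IT\vartheta=1$. Hence for every connection form $C$, with curvature $R_C=dC+C^2$, the equivariant extension of $C$ is \emph{pure gauge}:
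\begin{align}\label{key}
C-\vartheta R_C=u^{-1}d_\IT u,\qquad u=1+\vartheta C .
\end{align}
So it suffices to understand the chains $E(u)=\sum_{n\geq1}\Tr[1\otimes(u^{-1}d_\IT u)^{\otimes n}]$, and a telescoping sum gives $E(u)=-bZ(u)$ for an explicit chain $Z(u)$. This identity is used twice. For $u=1+s\vartheta g^{-1}dg$ on $M\times[0,1]$, it shows that $\Ch^-(g)$ is the fiber integral of a cycle. For $u=g$, it shows that the boundary term in Stokes' formula is degenerate. Homotopy invariance is then a second application of Stokes' formula. The argument also repairs one step of the original proof (Remark \ref{gap}).

Several ingredients are known. The cycle $\sum_n1\otimes X^{\otimes n}$ of a flat connection $X$ and its infinitesimal gauge invariance are treated in \cite{atz}, and the even Chern character of \cite{gjp} is built in a similar way; its transgression is given in \cite[Section 7]{gl}. Our $Z(u)$ is a twisted form of the classical Hochschild chain $u^{-1}\otimes u$, and Lemma \ref{cartan} belongs to the Cartan calculus on cyclic chains \cite{getzler2}. The description of $\Ch^-(g)$ as a fiber integral is noted in \cite[Remark 5.3]{cg}, but is not used in the proofs there. Closest in strategy is Wilson \cite{wilson}, who combines Stokes' formula with gauge invariance for forms on $LM$. What we add is the use of (\ref{key}), which lets one identity supply both closedness and gauge invariance at the level of chains. For ii) we condense the differential equation argument of \cite{cg}, and iii) is the usual beta integral, as in \cite{wilson}.

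Miehe \cite[Theorem B]{miehe} has extended closedness and homotopy invariance to locally convex differential graded algebras, modulo a larger space of degenerate chains. Our argument works in that generality too (Remark \ref{general}). We quote \cite{miehe} for its statements only; comparisons of proofs refer to the arXiv text of \cite{cg}.

\section{The cyclic complex of a differential graded algebra}

Let $(\Omega,d)$ be a unital $\mathbb Z$-graded differential algebra (DGA) over $\IC$, and put
$$
\CC(\Omega):=\bigoplus_{n=0}^\infty\Omega\otimes\underline\Omega^{\otimes n},\qquad\underline\Omega:=\Omega/\IC1 .
$$
For $w=x_0\otimes\cdots\otimes x_n$ with homogeneous factors, set $r_i:=|x_0|+\cdots+|x_i|-i$ and $r_{-1}:=1$. The parity of $r_n$ splits $\CC(\Omega)$ into $\CC^+(\Omega)$ and $\CC^-(\Omega)$. With the signs of \cite{cg}, define the odd operators
\begin{align*}
L_dw&:=-\sum_{i=0}^n(-1)^{r_{i-1}}\,x_0\otimes\cdots\otimes dx_i\otimes\cdots\otimes x_n,\\
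b_0w&:=-\sum_{i=0}^{n-1}(-1)^{r_i}\,x_0\otimes\cdots\otimes x_ix_{i+1}\otimes\cdots\otimes x_n
+(-1)^{(|x_n|-1)r_{n-1}}\,x_nx_0\otimes x_1\otimes\cdots\otimes x_{n-1},\\
Bw&:=\sum_{i=0}^n(-1)^{(r_{i-1}+1)(r_n-r_{i-1})}\,1\otimes x_i\otimes\cdots\otimes x_n\otimes x_0\otimes\cdots\otimes x_{i-1},
\end{align*}
where $b_0w:=0$ for $n=0$. The Hochschild differential is $b:=L_d+b_0$. From cyclic homology we need only the standard fact that makes $(\CC(\Omega),b+B)$ a complex (see \cite{gjp} or \cite[Section 2]{miehe}): for every unital DGA,
\begin{align}\label{std}
\text{$L_d$, $b_0$ and $B$ square to zero and anticommute pairwise.}
\end{align}

\begin{Lemma}\label{cartan}
Let $\delta$ be a graded derivation of $\Omega$ of degree $-1$ with $\delta^2=0$, and define $L_\delta$ by the same formula as $L_d$. Then $BL_\delta+L_\delta B=0$ and
$$
(bL_\delta+L_\delta b)w=\sum_{i=0}^nx_0\otimes\cdots\otimes(d\delta+\delta d)x_i\otimes\cdots\otimes x_n .
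$$
\end{Lemma}

\begin{proof}
Reversing the grading turns $(\Omega,\delta)$ into a DGA and changes none of the above signs. By (\ref{std}), $L_\delta$ therefore anticommutes with $b_0$ and $B$. In $L_dL_\delta+L_\delta L_d$, the terms that act on two slots $i<k$ cancel, because acting on slot $i$ changes the parity of $r_{k-1}$, while acting on slot $k$ leaves $r_{i-1}$ unchanged. The terms that act twice on one slot have sign $+1$.
\end{proof}

For $l\times l$ matrices $v^0,\dots,v^n$ over $\Omega$, the generalized trace is
$$
\Tr[v^0\otimes\cdots\otimes v^n]:=\sum_{i_0,\dots,i_n}v^0_{i_0i_1}\otimes v^1_{i_1i_2}\otimes\cdots\otimes v^n_{i_ni_0}\in\CC(\Omega).
$$
Cyclically adjacent factors share a summation index, as in a matrix product. Thus for homogeneous matrices, $L_d$, $L_\delta$ and $b_0$ may be computed under $\Tr$ by the same formulas.

\section{Entire chains and pure gauge connections}

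Assume now that $\Omega$ has a locally convex Hausdorff topology for which $d$ and the parity operator are continuous and the product is jointly continuous. By a \emph{seminorm} on $\Omega$ we mean a continuous seminorm that is invariant under the parity operator; these define the topology. Given a seminorm $\varepsilon$ and $w_n\in\Omega\otimes\underline\Omega^{\otimes n}$, let $\varepsilon_n(w_n)$ be the infimum of $\sum\varepsilon(x_0)\cdots\varepsilon(x_n)$ over all representations of $w_n$ as a finite sum $\sum x_0\otimes\cdots\otimes x_n$.

\begin{Definition}
The space $\CC_\epsilon(\Omega)$ of \emph{entire chains} is the completion of $\CC(\Omega)$ for the family
$$
\kappa_\varepsilon\Big(\sum_nw_n\Big):=\sum_n\frac{\varepsilon_n(w_n)}{\sqrt{n!}} .
$$
\end{Definition}

Since $(c\varepsilon)_n=c^{n+1}\varepsilon_n$, a factor that grows at most exponentially in $n$ can be absorbed into $\varepsilon$. The operators $L_d$, $b_0$, $B$ have $n+1$ terms each and change $n$ by at most one, so they extend continuously to $\CC_\epsilon(\Omega)$.

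\begin{Lemma}\label{gauge}
Let $u$ be an invertible $l\times l$ matrix over $\Omega^0$, and let $X:=u^{-1}du$. The series
$$
E(u):=\sum_{n=1}^\infty\Tr\big[1\otimes X^{\otimes n}\big],\qquad
Z(u):=\sum_{n=0}^\infty\Tr\big[u^{-1}\otimes u\otimes X^{\otimes n}\big]
$$
converge in $\CC^+_\epsilon(\Omega)$ and $\CC^-_\epsilon(\Omega)$, respectively, and $E(u)=-bZ(u)$. In particular, $(b+B)E(u)=0$.
\end{Lemma}

\begin{proof}
If $c\geq1$ bounds $\varepsilon$ on the entries of $1,u,u^{-1},X$, then $\kappa_\varepsilon$ of the $n$-th term of either series is at most $(lc)^{n+2}/\sqrt{n!}$. This gives convergence. Let $Z_n$ be the $n$-th term of $Z(u)$. It has $r_0=0$ and $r_i=-1$ for $i\geq1$. So for $n\geq1$,
\begin{align*}
L_dZ_{n-1}&=\Tr\Big[\big(d(u^{-1})\otimes u-u^{-1}\otimes du\big)\otimes X^{\otimes(n-1)}
+\sum_{i+k=n-2}u^{-1}\otimes u\otimes X^{\otimes i}\otimes dX\otimes X^{\otimes k}\Big],\\
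b_0Z_n&=\Tr\Big[\big(Xu^{-1}\otimes u+u^{-1}\otimes uX\big)\otimes X^{\otimes(n-1)}
+\sum_{i+k=n-2}u^{-1}\otimes u\otimes X^{\otimes i}\otimes X^2\otimes X^{\otimes k}\Big]\\
&\quad-\Tr\big[1\otimes X^{\otimes n}\big].
\end{align*}
As $d(u^{-1})=-Xu^{-1}$, $du=uX$ and $dX=-X^2$, the two expressions add up to $-\Tr[1\otimes X^{\otimes n}]$. Moreover $b_0Z_0=\Tr[uu^{-1}-u^{-1}u]=0$. Summing over $n$ gives $bZ(u)=-E(u)$, and hence $bE(u)=0$. Finally $BE(u)=0$, because $B$ moves the leading $1$ into a factor $\underline\Omega$.
\end{proof}

\section{The algebra $\Omega_\IT(N\times\IT)$ and Stokes' formula}

Let $N$ be a compact manifold. We allow boundary and corners, so that with $I:=[0,1]$ the cylinder $N\times I$ is again admissible. Let $\vartheta$ be the canonical $1$-form on $\IT=\mathbb R/\mathbb Z$; wedge signs will be omitted. The algebra $\Omega_\IT(N\times\IT)$ consists of the forms $\alpha+\vartheta\beta$ with $\alpha,\beta\in\Omega(N)$. It carries the $C^\infty$-topology, the grading in which $\vartheta$ has degree $-1$, and the differential
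$$
d_\IT(\alpha+\vartheta\beta):=d\alpha+\beta-\vartheta\,d\beta .
$$
We abbreviate $\CC(\Omega_\IT(N\times\IT))$ to $\CC(N)$, and likewise for the other spaces of chains.

Let $\FF(N)\subset\CC(N)$ be spanned by the tensors $x_0\otimes\cdots\otimes x_n$ in which some $x_r$ with $r\geq1$ is a function $f\in C^\infty(N)$. Modulo $\FF(N)$ and up to sign, $b$ maps such a tensor with homogeneous factors to
\begin{align}\label{chen}
(\cdots\otimes x_{r-1}f\otimes x_{r+1}\otimes\cdots)+(\cdots\otimes x_{r-1}\otimes df\otimes x_{r+1}\otimes\cdots)-(\cdots\otimes x_{r-1}\otimes fx_{r+1}\otimes\cdots),
\end{align}
where for $r=n$ the last bracket means $fx_0\otimes x_1\otimes\cdots\otimes x_{n-1}$. The space of \emph{degenerate chains}, which is spanned by $\FF(N)$ and the chains (\ref{chen}), is therefore
$$
\DD(N)=\FF(N)+b\FF(N).
$$
It is stable under $b$ and $B$, by (\ref{std}) and $B\FF(N)\subset\FF(N)$. Let $\DD_\epsilon(N)$ be its closure in $\CC_\epsilon(N)$. The \emph{Chen-normalized entire cyclic complex} is $\NN_\epsilon(N):=\CC_\epsilon(N)/\DD_\epsilon(N)$ with the differential $b+B$, and $\mathsf{HN}^\pm_\epsilon(N)$ denotes its homology.

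\begin{Remark}
The degree zero part of $\Omega_\IT(N\times\IT)$ also contains $\vartheta\,\Omega^1(N)$. We admit only functions as $f$, as is done in the proof of \cite[Proposition 4.1]{cg}; otherwise $\rho$ would not vanish on $\DD(N)$. Theorem \ref{main} for this choice implies the same statement for the quotient by any larger subcomplex.
\end{Remark}

Let $j_s:N\to N\times I$ be the inclusion at height $s$. The pullbacks $j_s^*$ act factorwise and continuously on chains, commute with $b$ and $B$, and preserve $\FF$. Let $\delta$ be the contraction with $\partial_s$ on $\Omega_\IT(N\times I\times\IT)$.

\begin{Lemma}\label{stokes}
The formula $\pi_*w:=\int_0^1j_s^*L_\delta w\,ds$ defines an odd continuous map $\pi_*:\CC_\epsilon(N\times I)\to\CC_\epsilon(N)$ with
$$
(b+B)\pi_*+\pi_*(b+B)=j_1^*-j_0^*,\qquad\pi_*\DD_\epsilon(N\times I)\subset\DD_\epsilon(N).
$$
\end{Lemma}

\begin{proof}
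For $w\in\CC(N\times I)$ the integrand is a smooth curve in the complete space $\CC_\epsilon(N)$, so the integral exists. Given $\varepsilon$, consider the seminorm $\varepsilon'(x):=\sup_s\big(\varepsilon(j_s^*x)+\varepsilon(j_s^*\delta x)\big)$. As $L_\delta$ has $n+1\leq2^{n+1}$ terms, $\kappa_\varepsilon(\pi_*w)\leq\kappa_{2\varepsilon'}(w)$. So $\pi_*$ extends continuously, and it suffices to check both claims on finite chains.

Cartan's formula reads $j_s^*(d_\IT\delta+\delta d_\IT)x=\frac d{ds}j_s^*x$, since the contractions along $I$ and $\IT$ anticommute. Lemma \ref{cartan} and the product rule now give $B\pi_*+\pi_*B=0$ and
$$
(b\pi_*+\pi_*b)w=\int_0^1\frac d{ds}j_s^*w\,ds=j_1^*w-j_0^*w .
$$
If $w\in\FF(N\times I)$, then $j_s^*L_\delta w\in\FF(N)$, because $\delta$ annihilates functions. Hence $\pi_*w$ lies in $\DD_\epsilon(N)$, and by the last display so does $\pi_*bw$.
\end{proof}

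\section{Chen integrals and ordered exponentials}

This section is needed only for Theorem \ref{main2}. Let $N$ be closed and let $LN:=C^\infty(\IT,N)$. A \emph{plot} is a smooth map $p:Y\to LN$ from a finite dimensional manifold. The space $\widehat\Omega(LN)$ is the completion of $\bigoplus_k\Omega^k(LN)$ for the topology induced by all pullbacks $p^*$ to the spaces $\Omega(Y)$. Convergence and equality in $\widehat\Omega(LN)$ can thus be tested on plots.

For $\alpha\in\Omega(N)$, let $\alpha(t)$ be its pullback under $\gamma\mapsto\gamma(t)$, and let $\iota$ be the contraction with the vector field $\gamma\mapsto\dot\gamma$. Put $\Delta_n:=\{0\leq t_1\leq\cdots\leq t_n\leq1\}$. For $x_i=\alpha_i+\vartheta\beta_i$, the \emph{equivariant Chen integral} is
\begin{align}\label{rho}
\rho(x_0\otimes\cdots\otimes x_n):=\int_0^1\!\int_{\Delta_n}\alpha_0(\tau)\prod_{i=1}^n\big(\iota\alpha_i(\tau+t_i)-\beta_i(\tau+t_i)\big)\,d^nt\,d\tau ,
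\end{align}
with the factors ordered from left to right. The $\tau$-integral is the average over the rotations of the loop. Infinite chains are integrated term by term; for $\Ch^-(g)$ we will see the convergence directly. On the constant loops $N\subset LN$ the terms with $\iota$ vanish, so
\begin{align}\label{res}
\rho(x_0\otimes\cdots\otimes x_n)|_N=\frac{(-1)^n}{n!}\,\alpha_0\beta_1\cdots\beta_n .
\end{align}
If $N$ has a boundary, (\ref{res}) serves as the definition of $\rho(\cdot)|_N$.

Let $a(t)$, $t\geq0$, be a smooth family of $l\times l$ matrices over a finite dimensional commutative unital algebra. Its \emph{ordered exponential}
\begin{align}\label{dyson}
W_a(t):=\sum_{n=0}^\infty\int_{0\leq t_1\leq\cdots\leq t_n\leq t}a(t_1)\cdots a(t_n)\,d^nt
\end{align}
is the unique solution of $\dot W=Wa$, $W(0)=1$, and it is invertible. If $a$ depends smoothly on parameters, then the $n$-th term and each of its parameter derivatives is locally uniformly $O(c^n/n!)$ for some $c$. We recall two classical rules.

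\begin{Lemma}\label{ode}
a) One has $W_{a+v}=W_{\tilde v}W_a$, where $\tilde v:=W_avW_a^{-1}$.\\
b) If $a$ is $1$-periodic, then $\Tr W_{a(\tau+\cdot)}(1)$ does not depend on $\tau$.
\end{Lemma}

\begin{proof}
Both sides of a) solve $\dot W=W(a+v)$, $W(0)=1$. Uniqueness also gives $W_{a(\tau+\cdot)}(t)=W_a(\tau)^{-1}W_a(\tau+t)$. For periodic $a$, the case $\tau=1$ says that $W_a(1+t)=W_a(1)W_a(t)$. Hence $W_{a(\tau+\cdot)}(1)=W_a(\tau)^{-1}W_a(1)W_a(\tau)$, which proves b).
\end{proof}

\section{The cycle $\Ch^-(g)$ and its image in $\widehat\Omega^-(LM)$}

Let $M$ be a compact manifold and $g\in C^\infty(M,U(l))$. The form $\omega:=g^{-1}dg$ satisfies $d\omega=-\omega^2$, so the connection $d+s\omega$ has curvature $R^s=-s(1-s)\omega^2$. Following \cite{cg}, put
$$
\mathcal A^s:=s\omega-\vartheta R^s,\qquad\mathcal B:=-\vartheta\omega,
$$
and
$$
\Ch^-(g):=\sum_{n=1}^\infty\sum_{k=1}^n\int_0^1\Tr\big[1\otimes(\mathcal A^s)^{\otimes(k-1)}\otimes\mathcal B\otimes(\mathcal A^s)^{\otimes(n-k)}\big]\,ds .
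$$
Recall that $\mathsf K^{-1}(M)$ consists of the smooth maps $M\to U(l)$, $l\geq1$, modulo smooth homotopy and $g\sim g\oplus1$. Its addition is the block sum.

\begin{Theorem}\label{main}
For every compact manifold $M$, with or without boundary, the following holds.\\
a) The series $\Ch^-(g)$ converges in $\CC^-_\epsilon(\Omega_\IT(M\times\IT))$, and $(b+B)\Ch^-(g)=0$ in $\NN_\epsilon(\Omega_\IT(M\times\IT))$.\\
b) The rule $[g]\mapsto[\Ch^-(g)]$ defines a group homomorphism
$$
\mathsf K^{-1}(M)\longrightarrow\mathsf{HN}^-_\epsilon(\Omega_\IT(M\times\IT)).
$$
\end{Theorem}

\begin{proof}
a) Here $M$ may also have corners. The matrix $u:=1+s\vartheta\omega$ over $\Omega_\IT(M\times I\times\IT)$ has degree $0$ and inverse $1-s\vartheta\omega$, and
$$
X:=u^{-1}d_\IT u=(1-s\vartheta\omega)(s\omega+s\vartheta\omega^2+ds\,\vartheta\omega)=\mathcal A^s-ds\,\mathcal B .
$$
Thus $j_s^*X=\mathcal A^s$ and $j_s^*\delta X=-\mathcal B$. In $1\otimes X^{\otimes n}$ we have $r_0=\cdots=r_n=0$, so $L_\delta$ replaces one factor $X$ at a time by $-\delta X$. Therefore
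\begin{align}\label{fiber}
\Ch^-(g)=\pi_*E(u)
\end{align}
term by term, and the series converges in $\CC^-_\epsilon(M)$ by the continuity of $\pi_*$.

By Lemma \ref{gauge}, $E(u)$ is closed. Since $\mathcal A^0=0$ and $\mathcal A^1=\omega=g^{-1}d_\IT g$, Lemma \ref{stokes} and a second use of Lemma \ref{gauge} give
$$
(b+B)\Ch^-(g)=j_1^*E(u)-j_0^*E(u)=E(g)=-bZ(g).
$$
Each term $\Tr[g^{-1}\otimes g\otimes\omega^{\otimes n}]$ of $Z(g)$ lies in $\FF(M)$, as the entries of $g$ are functions. Hence $bZ(g)\in\DD_\epsilon(M)$.

b) Let $G:M\times I\to U(l)$ be a smooth homotopy from $g_0$ to $g_1$. The definition of $\Ch^-$ commutes with pullbacks, so Lemma \ref{stokes} gives
$$
\Ch^-(g_1)-\Ch^-(g_0)=(b+B)\pi_*\Ch^-(G)+\pi_*(b+B)\Ch^-(G).
$$
By a) for $M\times I$, the last term lies in $\pi_*\DD_\epsilon(M\times I)\subset\DD_\epsilon(M)$. So $[\Ch^-(g_0)]=[\Ch^-(g_1)]$.

In a nonzero summand of a generalized trace of block diagonal matrices, all indices belong to the same block. Hence $\Ch^-(g\oplus h)=\Ch^-(g)+\Ch^-(h)$. Together with $\Ch^-(1)=0$, this proves b).
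\end{proof}

\begin{Remark}\label{gap}
The proof in \cite{cg} also arrives at $b\Ch^-(g)=\sum_{n\geq1}\Tr[1\otimes\omega^{\otimes n}]$, and then asserts that each summand is degenerate. This fails for $M=\IT$ and $g(t)=e^{2\pi it}$. Indeed, evaluate the $0$-form part of $\rho(w)$ at the identity loop. This continuous functional vanishes on $\FF(M)$, and on the chains (\ref{chen}) by the fundamental theorem of calculus. Its value on $1\otimes\omega^{\otimes n}$ is $(2\pi i)^n/n!\neq0$. The full series is degenerate by Lemma \ref{gauge}, in agreement with $e^{2\pi i}-1=0$.
\end{Remark}

\begin{Remark}\label{general}
By (\ref{key}), the even Chern character $\sum_{n\geq0}\Tr[1\otimes(C-\vartheta R_C)^{\otimes n}]$ equals $l+E(1+\vartheta C)$. So it is closed as well, and (\ref{fiber}) is the even/odd periodicity of \cite{cg}.

Neither the unitarity of $g$ nor the graded commutativity of $\Omega(M)$ was used. One may replace $\Omega(M)$ by any locally convex unital DGA $\Omega$, the functions by $\Omega^0$, and $\Omega(M\times I)$ by $C^\infty(I,\Omega)\oplus ds\,C^\infty(I,\Omega)$, with $\vartheta$ and $ds$ graded central. The same proof then gives closedness and smooth homotopy invariance for all $g\in GL_l(\Omega^0)$.
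\end{Remark}

Suppose for the moment that $M$ has no boundary. The matrix valued function $\trasp^s_t:=W_{s\iota\omega}(t)$ on $LM$ is the parallel transport of $d+s\omega$ from $\gamma(t)$ back to $\gamma(0)$. It acts on endomorphisms by conjugation, so the transported forms are
$$
\widetilde R^s(t):=\trasp^s_t\,R^s(t)\,(\trasp^s_t)^{-1},\qquad\widetilde\omega^s(t):=\trasp^s_t\,\omega(t)\,(\trasp^s_t)^{-1}.
$$
The \emph{odd Bismut--Chern character} $\Bch^-(g)\in\widehat\Omega^-(LM)$ has the components
$$
\Bch^-_{2n-1}(g):=\sum_{k=1}^n\int_0^1\!\int_{\Delta_n}\Tr\Big[\widetilde R^s(t_1)\cdots\widetilde R^s(t_{k-1})\,\widetilde\omega^s(t_k)\,\widetilde R^s(t_{k+1})\cdots\widetilde R^s(t_n)\,\trasp^s_1\Big]\,d^nt\,ds .
$$

\begin{Theorem}\label{main2}
Let $M$ be a compact manifold, with or without boundary, and let $g\in C^\infty(M,U(l))$. Then $\rho(\Ch^-(g))|_M=\ch^-(g)$. If $\partial M=\emptyset$, then moreover $\rho(\Ch^-(g))=\Bch^-(g)$.
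\end{Theorem}

\begin{proof}
We begin with the second claim. Pull all forms back by a plot $Y\to LM$, and evaluate them at $y\in Y$, which we treat as a parameter. Let $\Lambda$ be the complexified exterior algebra of $T^*_yY$, and let $z$ be a central variable with $z^2=0$. Then
$$
a_s(t):=s\,\iota\omega(t)+R^s(t)+z\,\omega(t)
$$
is a $1$-periodic family of matrices over the commutative algebra $\Lambda^{\mathrm{even}}\oplus z\Lambda^{\mathrm{odd}}$. Write $\partial_z$ for the coefficient of $z$. In (\ref{rho}), a factor $\mathcal A^s$ contributes $s\,\iota\omega+R^s$, and the factor $\mathcal B$ contributes $\omega$. Comparing term by term with (\ref{dyson}), we see that $\rho(\Ch^-(g))$ converges and that
$$
\rho(\Ch^-(g))=\int_0^1\!\int_0^1\partial_z\Tr W_{a_s(\tau+\cdot)}(1)\,d\tau\,ds
=\int_0^1\partial_z\Tr\Big[W_{\widetilde R^s+z\widetilde\omega^s}(1)\,\trasp^s_1\Big]\,ds .
$$
The second equality uses part b) and then part a) of Lemma \ref{ode}. Expanding the right hand side by (\ref{dyson}) gives the definition of $\Bch^-(g)$.

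For the first claim, note that $R^s=-s(1-s)\omega^2$ commutes with $\omega$. So (\ref{res}) gives
$$
\rho(\Ch^-(g))|_M=\sum_{n=1}^\infty\frac n{n!}\int_0^1\Tr\big[\omega(R^s)^{n-1}\big]\,ds
=\sum_{k=0}^\infty\frac{(-1)^k}{k!}\Tr\big[\omega^{2k+1}\big]\int_0^1s^k(1-s)^k\,ds .
$$
The last integral equals $k!^2/(2k+1)!$, and we obtain (\ref{ch}).
\end{proof}

\end{document}
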